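\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\q}{\mathfrak q}
\newcommand{\diam}{\operatorname{diam}}

\title[Asymptotic enumeration of admissible sets]{Asymptotic enumeration and growth\\of admissible sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Call a set of positive integers admissible if the sum of a finite subset
determines its cardinality, and let $b(N)$ be the number of admissible
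sets with maximum $N$. We prove the relation $b(N)\sim p(N)$ conjectured
by Nicolas, where $p$ is the partition function. Wang and Yang had
obtained $\log b(N)\sim\log p(N)$. We also find the second term, which
has relative order $N^{-1/2}$ and depends on the parity of $N$.
More generally, consider the sets with maximum $N$ in which every subset
sum occurs with at most $h$ cardinalities. Uniformly in $h$, all but a
proportion $O((hN)^{-1/2})$ of them have every $j$-term sum smaller than
every $(j+h)$-term sum. This gives an asymptotic formula for each fixed
$h$, and determines the logarithm of the count to within $O(\log N)$
for all $h$. Finally, the counting function of an infinite admissible
set is $O(x^{1/3})$ along an unbounded sequence, which answers a question
of Erd\H{o}s, Nicolas and S\'ark\"ozy in the negative. The proofs
combine a theorem of Szemer\'edi and Vu with a product measure and a
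switching argument.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\N$ is the set of positive integers, $[N]=\{1,\ldots,N\}$,
and $p(N)$ is the number of partitions of $N$. For finite
$A\subseteq\N$ and $0\le j\le\abs A$, the \emph{layer} $j^{\wedge}A$
consists of the sums of $j$ distinct elements of $A$, with
$0^{\wedge}A=\{0\}$. Let $\q(A)$ be the largest number of layers that
have a common element. For infinite $A$, take the supremum over its
finite subsets. The set $A$ is \emph{admissible} if $\q(A)=1$. Put
\[
 Q_h(N)=\#\{A\subseteq[N]:\q(A)\le h\},\qquad
 b_h(N)=\#\{A\subseteq[N]:\q(A)\le h,\ \max A=N\},
\]
and write $a(N)=Q_1(N)-1$, $b(N)=b_1(N)$ and $A(x)=\abs{A\cap[1,x]}$.

The symbols $O$, $\ll$ and $\asymp$ involve absolute constants, except
that they may depend on a parameter declared to be fixed. The letter
$c$ denotes a positive constant which may change between occurrences.

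Admissible sets go back to Erd\H{o}s \cite{Erdos1962} and Straus
\cite{Straus1966}. Deshouillers and Freiman \cite{DF1995,DF1999}
determined the largest size of an admissible subset of $[N]$ for large
$N$. The counting problem is due to Erd\H{o}s, Nicolas and S\'ark\"ozy
\cite{ENS1991}, who conjectured that $\log a(N)\asymp\sqrt N$.

We call a finite set $A\subseteq\N$ \emph{$h$-stratified} if
\[
 \max(j^{\wedge}A)<\min((j+h)^{\wedge}A)\qquad(0\le j\le\abs A-h).
\]
Both ends of a layer increase with $j$, so such a set has $\q(A)\le h$.
Let $s_h(N)$ be the number of $h$-stratified sets with maximum $N$.
The $1$-stratified sets are the \emph{stratified} sets of Nicolas, who
proved that $s_1(N)=p(N)$ \cite[Theorem~2]{Nicolas1999}. He suggested
\cite[p.~213]{Nicolas1999} that they account for almost all admissible
sets, that is,
\begin{equation}\label{eq:conjecture}
 b(N)\sim p(N).
\end{equation}
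Wang and Yang \cite[Theorems~1.1 and~1.2]{WY2026} recently proved
\begin{equation}\label{eq:WY}
 \log b(N)\sim\pi\sqrt{2N/3},\qquad
 \log Q_h(N)\asymp\min\{N,\sqrt{hN}\}.
\end{equation}
The first estimate gives $b(N)\le p(N)\exp(o(\sqrt N))$, and
\eqref{eq:conjecture} is left open in their paper.

We prove \eqref{eq:conjecture} together with a second term. To describe
its coefficient, let $X\subseteq\N$ and $Y\subseteq\N\cup\{0\}$, and put
$\theta=\abs{Y\cap\{0\}}$. Let $\Sigma(X,Y)$ be the set of finite sums
\begin{equation}\label{eq:Sigma}
 \sum_{x\in X}c_xx+\sum_{y\in Y\setminus\{0\}}c'_yy,
 \qquad c_x,c'_y\in\{0,1,2\},\qquad
 \Bigl|\sum_xc_x-\sum_yc'_y-\theta\Bigr|\le1.
\end{equation}
Choose $X$ and $Y$ by including each possible element independently
with probability $1/2$, and define
\[
 \kappa=\sum_{v\ge1}\PP\bigl(v\notin\Sigma(X,Y)\bigr).
\]
The first term is $3/8$. Since $X+Y\subseteq\Sigma(X,Y)$, the term with
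index $v$ is at most $(3/4)^{v-1}$. Thus $0<\kappa<\infty$.

\begin{theorem}\label{thm:main}
Let $\chi(N)=1$ for odd $N$ and $\chi(N)=0$ for even $N$. Then
\[
 b(N)=p(N)\left(1+\frac{\pi(\kappa+2\chi(N))}{\sqrt{6N}}
                 +O(N^{-11/20})\right).
\]
In particular, $b(N)\sim p(N)$. Moreover,
\[
 a(N)=\sum_{M=1}^Np(M)+(\kappa+1+o(1))\,p(N)
 \sim\frac{\exp(\pi\sqrt{2N/3})}{2\pi\sqrt{2N}}.
\]
\end{theorem}

The term $2\chi(N)$ comes from the $2$-stratified sets of odd integers,
which were proposed by Nicolas and counted in
\cite[Theorem~1.4]{WY2026}. The constant $\kappa$ comes from sets in
which two adjacent layers interlace near their ends without meeting.
The predominance of stratified sets persists for every $h$.

\begin{theorem}\label{thm:uniform}
Uniformly for all positive integers $h$ and $N$,
\[
 b_h(N)=s_h(N)\left(1+O\Bigl(\frac1{\sqrt{hN}}\Bigr)\right).
\]
For fixed $h$, as $N\to\infty$,
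\[
 b_h(N)\sim h!\left(\frac{\pi}{\sqrt{6hN}}\right)^{h-1}p(hN).
\]
\end{theorem}

Theorem~\ref{thm:main} shows that the error term is best possible at
$h=1$. We also sharpen the second estimate in \eqref{eq:WY} throughout
its range. For $\alpha>0$, define
\[
 \Phi(\alpha)=\inf_{\gamma\ge0}\ \max_{0\le u\le1}
 \left\{\alpha\gamma u+\int_0^1\log\bigl(1+e^{-\gamma\abs{x-u}}\bigr)\,dx\right\}.
\]

\begin{theorem}\label{thm:log}
Uniformly for $h\ge1$ and $N\ge2$, both $\log Q_h(N)$ and $\log b_h(N)$
are equal to $N\Phi(h/N)+O(\log N)$.
\end{theorem}

By Lemma~\ref{lem:Phi} below, it follows that
$\log Q_h(N)\sim\pi\sqrt{2hN/3}$ whenever $h=o(N)$, and that the
exponential growth rate reaches $\log2$ exactly at $h/N=(\sqrt2-1)/2$.

For infinite admissible sets, Wang and Yang proved $A(x)=o(\sqrt x)$
\cite[Theorem~1.3]{WY2026}. Erd\H{o}s, Nicolas and S\'ark\"ozy
constructed such a set with $A(x)\gg x^{5-2\sqrt6}$, and asked whether
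every exponent below $1/2$ can be reached \cite[p.~65]{ENS1991}.
The answer is negative.

\begin{theorem}\label{thm:infinite}
There is an absolute constant $C$ such that every infinite
$A\subseteq\N$ with $\q(A)<\infty$ satisfies
\[
 \liminf_{x\to\infty}\frac{A(x)}{x^{1/3}}\le C.
\]
\end{theorem}

We do not determine the optimal exponent in this last problem.

The enumeration has three stages. First, we show that a set with
$\q(A)\le h$ becomes an $hq$-stratified subset of a residue class modulo
some $q$ after the deletion of $O((hN)^{2/5})$ elements. The use of a
long progression in one layer to separate the other layers goes back to
Deshouillers and Freiman. Wang and Yang used it to obtain the case $h=1$
with $o(\sqrt N)$ deletions \cite[Proposition~4.6]{WY2026}, relying on
the inverse theorem of Carpenter, Defant and Kravitz \cite{CDK2026}.
We take the progression from a theorem of Szemer\'edi and Vu instead.

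Second, we put the deleted elements back one at a time. A typical set
has so many subset sums that each returning element must lie in the
same residue class and close to the other elements. Here typicality is
measured by a product measure of the kind used by Fristedt
\cite{Fristedt1993} for random partitions. This stage removes the factor
$\exp(o(\sqrt N))$, and leaves only sets whose relevant layers overlap
by $O(\log N)$. Third, we count these sets by a switching argument.

The first stage is carried out in Section~\ref{sec:core}, the second in
Sections~\ref{sec:pivot} and~\ref{sec:uniform}, and the third in
Section~\ref{sec:asymptotic}. Section~\ref{sec:infinite} treats infinite
sets and depends only on Section~\ref{sec:core}.

\section{Long progressions and stratified subsets}\label{sec:core}

From now on, $n=\sqrt{hN}$. The diameter of a finite set $Z$ of integers
is $\diam Z=\max Z-\min Z$.

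\begin{lemma}\label{lem:small-layers}
Suppose $A\subseteq[N]$ and $\q(A)\le h$. If $B\subseteq A$ and
$\abs B\le\abs A/2$, then every layer of $B$ has at most $2n^2$ elements.
\end{lemma}

\begin{proof}
We compare two estimates for the total size of the layers of $A$.
Let $k=\abs A$. Adding $0,1,\ldots,\lceil k/2\rceil$ elements of
$A\setminus B$ places a translate of $j^{\wedge}B$ in at least $k/2+1$
different layers of $A$. Each integer in $[1,kN]$ lies in at most $h$
layers, and $0$ lies in one. Hence $(k/2+1)\abs{j^{\wedge}B}\le hkN+1$.
\end{proof}

A generalized arithmetic progression of rank $d$ is a set
$\{a+x_1a_1+\cdots+x_da_d:0\le x_i\le n_i\}$. Its volume is
$n_1\cdots n_d$, and it is \emph{proper} if the indicated sums are
distinct. We need the following case of a theorem of Szemer\'edi and Vu
\cite[Theorem~7.1]{SV2006}.

\begin{theorem}\label{thm:SV}
There are absolute constants $C_0,c_0>0$ with the following property.
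If $R\subseteq[N]$, $1\le l\le\abs R/2$ and $l^2\abs R\ge C_0N$, then
$l^{\wedge}R$ contains a proper generalized arithmetic progression of
some rank $d\in\{1,2\}$ and of volume at least $c_0l^d\abs R$.
\end{theorem}

\begin{lemma}\label{lem:progression}
There are absolute constants $C_1,c_1>0$ such that the following holds.
Suppose $A\subseteq[N]$, $\q(A)\le h$, $R\subseteq A$ and
$C_1n^{2/3}\le\abs R\le\abs A/2$. Then some layer of $R$ contains an
arithmetic progression with at least $c_1\abs R^2$ terms.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:SV} with $l=\lfloor\abs R/2\rfloor\ge\abs R/3$.
Its hypothesis holds for large $C_1$, because $N\le n^2$. Rank two would
give $\abs{l^{\wedge}R}\ge c_0C_1^3n^2/9$, which contradicts
Lemma~\ref{lem:small-layers} when $C_1$ is large. So the rank is one.
\end{proof}

The last two steps of the next proof adapt the arguments of
\cite[Lemmas~4.3 and~4.4]{WY2026}.

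\begin{proposition}\label{prop:core}
There is an absolute constant $C_2$ such that every $A\subseteq[N]$ with
$\q(A)\le h$ has a subset $U$ with $\abs{A\setminus U}\le C_2n^{4/5}$
which, for some $q\in[N]$, lies in one residue class modulo $q$ and is
$hq$-stratified.
\end{proposition}

\begin{proof}
We may suppose that $n$ is large and $\abs A>C_2n^{4/5}$, since otherwise
$U=\varnothing$ will do. Choose $R\subseteq A$ of size
$\lceil n^{4/5}\rceil$. By Lemma~\ref{lem:progression}, a layer of $R$
contains a progression $P$, of step $d$ say, with $\abs P\gg n^{8/5}$.
Put $M=\lfloor2n^2/\abs P\rfloor$, so that $1\le M\ll n^{2/5}$. We shall
remove at most $2M(M+3)$ further elements. For large $C_2$, all removed
elements together form at most half of $A$. Lemma~\ref{lem:small-layers}
therefore has the following consequence. As $z$ ranges over one layer of
a set of further elements, at most $M$ of the translates $P+z$ can be
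pairwise disjoint.

We first reduce the diameter. For $1\le i\le M(M+2)$, pair the $i$th
smallest element of $A\setminus R$ with the $i$th largest, and remove
these pairs. Let $\Delta$ be the diameter of the remaining set $U_0$.
Select the smaller element of each pair, and then change to the larger
element in one pair at a time. Each change increases the sum by more
than $\Delta$. Recording the sum after every $M+2$ changes gives $M+1$
sums in one layer, spaced more than $(M+2)\Delta$ apart. Hence
\[
 \diam P>(M+2)\Delta.
\]

We next adjust the step of the progression. Start with $Z=\{0\}$. If
there are unused $u,v\in U_0$ such that the image of $Z$ modulo $d$ is
not invariant under translation by $u-v$, remove them and replace $Z$
by $Z+\{u,v\}$. This increases the number of residues of $Z$. Translates
of $P$ in different classes modulo $d$ are disjoint, so the process stops
after at most $M-1$ steps, and $\diam Z\le(M-1)\Delta$. Let $U$ be the
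set of unused elements, and let $q$ be the greatest common divisor of
$d$ and all differences of elements of $U$. Then $q\le\Delta$, and the
image of $Z$ modulo $d$ is invariant under translation by $q$.
Consequently $P+Z$ contains every integer congruent to $\min P+\min Z$
modulo $q$ in
\[
 [\min P+\max Z,\ \max P+\min Z].
\]
This interval is longer than $3\Delta$. Thus a layer of $A\setminus U$
contains a progression $P'$ of step $q$ and diameter at least $\Delta$.

Finally, we separate the layers of $U$. One can pass from the $j$
smallest elements of $U$ to the $j$ largest by exchanging one element at
a time. Each exchange alters the sum by at most $\Delta$. Therefore
$J_j=P'+j^{\wedge}U$ is a progression of step $q$ with no missing terms.
The sets $J_j$ lie in different layers of $A$, their endpoints increase
with $j$, and their residues modulo $q$ have period $q$ in $j$. If
$\max(j^{\wedge}U)\ge\min((j+hq)^{\wedge}U)$, then $\min J_{j+hq}$ belongs
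to all of $J_j,J_{j+q},\ldots,J_{j+hq}$. This contradicts $\q(A)\le h$.
\end{proof}

\section{Subset sums near the pivot}\label{sec:pivot}

A \emph{configuration} $(B,q)$ consists of an integer $q\in[N]$ and a
nonempty set $B=\{a_1<\cdots<a_k\}\subseteq[N]$ lying in one residue
class modulo $q$. We always write
\[
 r=hq,\qquad j=\max\{0,\lfloor(k-r)/2\rfloor\},\qquad\mu=a_{k-j},
\]
and call $\mu$ the \emph{pivot}. The sets of \emph{arms} and \emph{legs}
are
\[
 X=\{(a_i-\mu)/q:i>k-j\},\qquad Y=\{(\mu-a_i)/q:i\le\min\{k,j+r\}\}.
\]
Every element above the pivot gives an arm, and every element below it
gives a leg. If $k\ge r$, then $\abs Y-\abs X=r$, and $0\in Y$ exactly
when $k-r$ is even. The \emph{weight} and the \emph{overlap} are
\[
 W=\sum_{a\in B}\frac{\abs{a-\mu}}q=\sum_{x\in X}x+\sum_{y\in Y}y,
 \qquad w=W-h\mu.
\]
For real $z$, we have $\max(i^{\wedge}B)\le iz+\sum_{a>z}(a-z)$ and
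$\min(i^{\wedge}B)\ge iz-\sum_{a<z}(z-a)$. Hence
\begin{equation}\label{eq:dual}
 \max(i^{\wedge}B)-\min((i+r)^{\wedge}B)\le\sum_{a\in B}\abs{a-z}-rz
 \qquad(0\le i\le k-r).
\end{equation}
For $i=j$ and $z=\mu$, both sides equal $qw$. If $k<r$, then $w<0$. It
follows that $B$ is $r$-stratified if and only if $w<0$. It also follows,
when $k\ge r$, that adjoining an element $x$ of the same residue class
increases the overlap by at most $\abs{x-\mu}/q$.

Suppose $k\ge r$, and put $\sigma=\min((j+r)^{\wedge}B)$. We say that
$(i,\tau)$ is \emph{attained} if there are $X'\subseteq X$ and
$Y'\subseteq Y$ with $\abs{Y'}-\abs{X'}=i$ whose elements have total sum
$\tau$. By complementation, $(r-i,W-\tau)$ is then attained as well.
Starting with the $j+r$ smallest elements of $B$, deleting $\mu-qY'$ and
inserting $\mu+qX'$, we obtain
\begin{equation}\label{eq:attained}
 \sigma+q\tau-i\mu\in(j+r-i)^{\wedge}B.
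\end{equation}

In the rest of this section and in the next two, unless stated
otherwise, $N$ exceeds an absolute constant and $1\le h\le N/4$. Thus
$\sqrt N\le n\le N/2$. We fix a small absolute constant $\varepsilon>0$,
and then an absolute constant $\delta>0$ which is small in terms of
$\varepsilon$. Put $m=\lfloor\varepsilon n\rfloor$ and $\eta=\delta/500$.
A configuration is \emph{regular} if $w\le\delta n^2$ and the following
conditions hold.
\begin{enumerate}
\item[(R1)] One has $\mu\ge N/4$ and $\abs X\ge n/40$.
\item[(R2)] Each integer in $[m,2m]$ has at least $m/10$ representations
as $x+y$ with $x\in X$, $y\in Y$.
\item[(R3)] No arm or leg exceeds $m^2/100$.
\end{enumerate}
A regular configuration has $n^2/3200\le W\le2n^2$. Also $r\le3n$,
since $\binom r2\le W$. The quantity $\rho=W/(r+n/50)$ therefore
satisfies
\begin{equation}\label{eq:rho}
 r\rho\le\frac{150}{151}W,\qquad\rho\le100n.
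\end{equation}

\begin{lemma}\label{lem:attained}
In a regular configuration, $(i,\tau)$ is attained for all integers
$i,\tau$ with
\[
 0\le i\le r,\qquad i\rho+m\le\tau\le W-(r-i)\rho-m.
\]
\end{lemma}

\begin{proof}
By complementation, we may assume that $\tau$ lies in the lower half of
its interval. Then \eqref{eq:rho} gives $\tau\le W-(r-i)\rho-W/302$.

We first approximate $\tau$ using large arms and legs. Let $X^*$ and
$Y^*$ consist of those exceeding $2m$. By (R1), $\abs{X^*}\ge n/50$ and
$\abs{Y^*}\ge r+n/50$. In particular, the $l$ smallest elements of $Y^*$
have sum at most $l\rho$ for each $l\le\abs{Y^*}$. Select the $i$
smallest elements of $Y^*$, whose sum is at most $\tau-m$. Exchange them,
one at a time, for the $i$ largest. Then repeatedly add the largest
unused element of $X^*$ and the largest unused element of $Y^*$, until
one of these sets is exhausted. Every selection has $i$ more legs than
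arms, and by (R3) each step changes the sum by at most $m^2/50$.

The final selection omits the arms and legs of size at most $2m$, whose
sum is $O(m^2)$. It also omits either at most $2m+1$ smallest elements
of $X^*$, or at most $r-i+2m$ smallest elements of $Y^*$. Its sum is
therefore at least $W-(r-i)\rho-O(\varepsilon W)$, and this exceeds
$\tau$ for small $\varepsilon$. The last selection with sum at most
$\tau-m$ thus has sum $\tau-s$, where $m\le s\le m+m^2/50$.

We make up the difference with small arms and legs. Write $s$ as a sum
of $\lfloor s/m\rfloor\le m/50+1$ integers in $[m,2m]$, and represent
these in turn as $x+y$. The earlier choices exclude at most $m/25$
representations at each step. By (R2), all the chosen arms and legs can
be taken distinct. None of them lies in $X^*$ or $Y^*$, so $(i,\tau)$ is
attained.
\end{proof}

\begin{lemma}\label{lem:overlap}
If $(B,q)$ is regular and $\q(B)\le h$, then $w<m$ and $w\notin X+Y$.
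\end{lemma}

\begin{proof}
We may assume $w\ge0$. We have $w/h\le4\delta\mu$ and
$m\le2\varepsilon\mu$, so \eqref{eq:rho} gives $q\rho+m\le\mu$.
By Lemma~\ref{lem:attained}, $(iq,i\mu)$ is attained for $1\le i<h$, and
so trivially is $(0,0)$. If $(0,w)$ were attained, then its complement
$(hq,h\mu)$ would be attained. By \eqref{eq:attained}, $\sigma$ would
lie in $h+1$ layers. Hence $(0,w)$ is not attained, and in particular
$w\notin X+Y$. Since $W-w=h\mu\ge r\rho+m$, Lemma~\ref{lem:attained}
also shows that $w<m$.
\end{proof}

\begin{lemma}\label{lem:outlier}
Let $(B,q)$ be regular, with $\q(B)\le h$, and suppose that
\begin{equation}\label{eq:saturated}
 r\le\eta n,\qquad W\ge(1-\eta)n^2.
\end{equation}
Then $\gcd(\mu,q)=1$. If $x\in[N]\setminus B$ and $\q(B\cup\{x\})\le h$,
then
\[
 x\equiv\mu\pmod q,\qquad\abs{x-\mu}\le\delta qn^2/2.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:overlap} and \eqref{eq:saturated} give
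$\mu\ge(1-2\eta)N$. By Lemma~\ref{lem:attained} and \eqref{eq:rho},
$(i,\tau)$ is attained whenever
\begin{equation}\label{eq:rectangle}
 0\le i\le r,\qquad101\eta n^2\le\tau\le(1-102\eta)n^2.
\end{equation}

We first describe a situation which cannot occur. Suppose there are
$h+1$ pairs $(i,\xi)$, with $0\le i\le r$ and $\xi\in\{0,1\}$, for which
the numbers $i-\xi$ are distinct, while the numbers $z=i\mu-\xi x$ are
congruent modulo $q$ and lie in an interval of length
$(1-\delta/2)qn^2$. Since $\eta=\delta/500$, there is an integer $s$ such
that each $\tau=(s+z)/q$ is an integer satisfying \eqref{eq:rectangle}.
By \eqref{eq:attained}, the number $\sigma+s$ lies in the $h+1$ layers of
$B\cup\{x\}$ with indices $j+r-i+\xi$. This is impossible. If every $\xi$
is zero, the same argument applies to $B$ alone.

If $g=\gcd(\mu,q)>1$, take the pairs $(tq/g,0)$ for $0\le t\le h$.
The numbers $z$ are multiples of $q$ and span at most $qn^2/2$. Hence
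$g=1$.

If $x\not\equiv\mu\pmod q$, then $q\ge2$. Choose an integer $l$ with
$l\mu\equiv x\pmod q$ and $\abs{l-x/\mu}\le q/2$. Then
$l\not\equiv1\pmod q$, and $\abs l\le q$ because $0<x/\mu<2$. With
$i_0=\max\{0,-l\}$, take the pairs
\[
 (i_0+tq,0),\qquad(i_0+l+tq,1)\qquad(0\le t\le\lfloor h/2\rfloor).
\]
There are at least $h+1$ of them, their first coordinates lie in
$[0,r]$, and the numbers $i-\xi$ are distinct. The numbers $z$ are
congruent and span at most $(\lfloor h/2\rfloor+1/2)q\mu\le3qn^2/4$.
Hence $x\equiv\mu\pmod q$.

If $\mu-x>\delta qn^2/2$, take $(1,1)$ and $(tq,0)$ for $1\le t\le h$.
The numbers $z$ are multiples of $q$ and span
$hq\mu-(\mu-x)<(1-\delta/2)qn^2$, which is again impossible. In the other
direction, $x-\mu\le2\eta N\le\delta qn^2/2$.
\end{proof}

\section{Uniform enumeration}\label{sec:uniform}

We begin with the function $\Phi$ and with the range $h>N/4$.

\begin{lemma}\label{lem:Phi}
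One has $\Phi(\alpha)\ge2\sqrt\alpha\log2$ for $\alpha\le1/4$, and
$\Phi(\alpha)\sim\pi\sqrt{2\alpha/3}$ as $\alpha\to0$. Moreover,
$\Phi(\alpha)\le\log2$, with equality exactly when
$\alpha\ge(\sqrt2-1)/2$.
\end{lemma}

\begin{proof}
Let $G(\gamma,u)$ be the expression in braces in the definition of
$\Phi$. We use $\log(1+e^{-z})\ge\log2-z/2$ and
$\int_0^\infty\log(1+e^{-z})\,dz=\pi^2/12$. The first assertion follows
by taking $u=1-\sqrt\alpha$ and integrating only over
$\abs{x-u}\le\sqrt\alpha$.

For the second, $G\le\alpha\gamma+\pi^2/(6\gamma)$ gives the upper
bound. With $\gamma=g/\sqrt\alpha$ and $u=1-\alpha^{1/4}\ge1/2$, we have
\[
 \frac G{\sqrt\alpha}\ge g(1-\alpha^{1/4})
       +2\int_0^{\alpha^{-1/4}}\log(1+e^{-gx})\,dx.
\]
The last term decreases with $g$ and tends to $\pi^2/(6g)$ uniformly for
$g\ge1/10$. So the infimum over $g\ge0$ of the right side tends to
$\pi\sqrt{2/3}$.

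Finally, $G(0,u)=\log2$ and
$G\ge\log2+\gamma\bigl(\alpha u-(u^2+(1-u)^2)/4\bigr)$, with an error
$O(\gamma^2)$. The coefficient of $\gamma$ is nonnegative for some
$u\in[0,1]$ exactly when $\alpha\ge(\sqrt2-1)/2$.
\end{proof}

\begin{lemma}\label{lem:large-h}
If $h>N/4$, then $s_h(N)=2^{N-1}(1+O(e^{-cN}))$. If $h\ge N$, then
$s_h(N)=2^{N-1}$.
\end{lemma}

\begin{proof}
Let $z=N/\sqrt2$, and choose $B$ uniformly among the sets with maximum
$N$. The mean of $\sum_{a\in B}\abs{a-z}$ is $(2-\sqrt2)N^2/4+O(N)$,
whereas $hz>\sqrt2N^2/8$. The first assertion follows from Hoeffding's
inequality and \eqref{eq:dual}. The second is immediate from the
definition.
\end{proof}

We return to $h\le N/4$. For a parameter $\beta\ge0$, write
\[
 f(x)=\frac1{1+e^{\beta x}},\qquad
 \Lambda(t)=\int_0^t\log(1+e^{-\beta x})\,dx,\qquad
 F(\mu)=\beta h\mu+\Lambda(\mu)+\Lambda(N-\mu),
\]
and put $F^*=N\Phi(h/N)$.

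\begin{lemma}\label{lem:saddle}
There are $\beta\in[0,2/n]$ and $\nu\in[N/2,N-n/4]$ such that
\begin{equation}\label{eq:saddle}
 \int_{N-\nu}^{\nu}f(x)\,dx=h,\qquad
 \int_0^N\abs{x-\nu}f(\abs{x-\nu})\,dx\le h\nu,
\end{equation}
with equality in the second relation if $\beta>0$. For these values,
$\max_{[0,N]}F=F(\nu)=F^*$ and $\min\{N,1/\beta\}\asymp n$.
\end{lemma}

\begin{proof}
We find $\beta$ by continuity. Let $\beta_1>0$ be the value for which
$\int_0^Nf=h$. For $0\le\beta\le\beta_1$, the first relation defines
$\nu\in[N/2,N]$ as a continuous function of $\beta$. At $\beta_1$ we have
$\nu=N$, and the second relation holds. Take the least $\beta$ for which
it holds, and put $t_0=N-\nu$.

If $\beta=0$, then $\nu=N/2+h$ and $t_0\ge N/4\ge n/4$. If $\beta>0$,
then $n^2/2\le h\nu\le2\int_0^\infty xf(x)\,dx=\pi^2/(6\beta^2)$, so
$\beta\le2/n$. In this case the two equalities give
\[
 \int_{t_0}^{\nu}(\nu-x)f(x)\,dx=2\int_0^{t_0}xf(x)\,dx\le t_0^2/2.
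\]
If $t_0\le n/4$, the range $n/4\le x\le n/2$ contributes at least
$n^2/(8+8e)>n^2/32$ to the left side, a contradiction. For
$D=\min\{N,1/\beta\}\ge n/2$, the second relation in \eqref{eq:saddle}
gives $n^2\ge\int_0^{D/2}xf(x)\,dx\gg D^2$. Thus $D\asymp n$.

It remains to identify $F(\nu)$. The derivative
$F'(\mu)=\beta(h-\int_{N-\mu}^{\mu}f)$ is nonincreasing and vanishes at
$\nu$, so $\nu$ maximizes $F$. With $\nu$ held fixed, $F(\nu)$ is a
convex function of the parameter, and the second relation shows that
our $\beta$ minimizes it on $[0,\infty)$. Hence $(\beta,\nu)$ is a saddle
point. Substituting $\gamma=\beta N$ and $u=\mu/N$ gives $F(\nu)=F^*$.
\end{proof}

Fix these values of $\beta$ and $\nu$, and retain $t_0=N-\nu$. Note that
$N\asymp n$ if $\beta N\le1$, and that $\beta\asymp1/n$ otherwise.
Integrating the formula for $F'$ gives
\begin{equation}\label{eq:concavity}
 F^*-F(N-t)\ge\beta\int_t^{t_0}(x-t)f(x)\,dx\qquad(0\le t\le t_0).
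\end{equation}

For $q,\mu\in[N]$, let $\PP_{q,\mu}$ be the law of the random set $B$
which contains each $a\in[N]$ with $a\equiv\mu\pmod q$ independently
with probability $f(\abs{a-\mu}/q)$. Write $W_\mu(B)=\sum_{a\in B}\abs{a-\mu}/q$
and
\[
 F_q(\mu)=\beta h\mu+\Lambda(\mu/q)+\Lambda((N-\mu)/q)\le F(\mu)\le F^*.
\]
Comparison of sums with integrals shows that
\begin{equation}\label{eq:atom}
 \PP_{q,\mu}(\{B\})\asymp\exp\bigl(-F_q(\mu)-\beta(W_\mu(B)-h\mu)\bigr).
\end{equation}
Hence any family $\mathcal E$ of subsets of this residue class in $[N]$
on which $W_\mu\le h\mu+v$ satisfies
\begin{equation}\label{eq:tilt}
 \abs{\mathcal E}\ll e^{F_q(\mu)+\beta v}\,\PP_{q,\mu}(\mathcal E).
\end{equation}
We also need the cruder estimate
\begin{equation}\label{eq:crude}
 \#\{B:W_\mu(B)\le V\}
 \le\inf_{\gamma>0}2e^{\gamma V}\prod_{x\ge1}(1+e^{-\gamma x})^2
 \le2\exp\bigl(\pi\sqrt{2V/3}\bigr).
\end{equation}

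\begin{lemma}\label{lem:lower}
One has $s_h(N)\gg N^{-2}e^{F^*}$.
\end{lemma}

\begin{proof}
We work with $\PP_{1,\mu}$ for $\mu=\lceil\nu\rceil$. Since $F'=O(1)$, we
have $F(\mu)=F^*+O(1)$. By \eqref{eq:saddle}, the event $N\in B$ has
probability $f(N-\mu)\ge f(t_0)\ge1/N$. In particular,
$N-\mu\ll n\log N$.

Condition on $N\in B$. Then $W_\mu$ is a sum of independent variables.
By Lemma~\ref{lem:saddle}, its variance is $\asymp n^3$ and the third
absolute central moments have sum $O(n^4)$. The function $xf(x)$ has
total variation $O(n)$ on $[0,N]$. Thus \eqref{eq:saddle} shows that the
mean of $W_\mu$ is at most $h\mu+O(n\log N)$, and is equal to
$h\mu+O(n\log N)$ if $\beta>0$. The Berry--Esseen theorem
\cite[Section~XVI.5]{Feller1971} approximates its distribution function
by the corresponding normal one with error $O(n^{-1/2})$.

If $\beta>0$ and $K$ is a large absolute constant, the event
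$h\mu-Kn\le W_\mu<h\mu$ therefore has conditional probability
$\gg n^{-1/2}$. If $\beta=0$, the same holds for the event $W_\mu<h\mu$.
In either case every set in the event is $h$-stratified by
\eqref{eq:dual}, and has unconditional probability $O(e^{-F^*})$ by
\eqref{eq:atom}. Hence $s_h(N)\gg N^{-1}n^{-1/2}e^{F^*}$.
\end{proof}

\begin{lemma}\label{lem:loss}
Let $q\ge2$, $N/4\le\mu\le N$ and $t=(N-\mu)/q$. Then
$F^*-F_q(\mu)\gg\min\{n,hq\}$. If $t\le n/8$, then $F^*-F_q(\mu)\gg n$.
If $hq>40$, then $F^*-F_q(\mu)\ge5\log N$.
\end{lemma}

\begin{proof}
If $\beta N\le1$, then
$F^*-F_q(\mu)\ge\Lambda(\mu)-\Lambda(\mu/2)\gg N$, which suffices for
all three assertions. Otherwise $\beta\asymp1/n$. Since $\mu/q\le N-t$,
\begin{equation}\label{eq:loss}
 F^*-F_q(\mu)\ge\bigl(F^*-F(N-t)\bigr)+\beta h(q-1)t.
\end{equation}
For $t\le n/8$, the first term is $\gg n$ by \eqref{eq:concavity}. For
$t>n/8$, the second term is $\gg hq$. This proves the first two
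assertions.

For the third, we may now assume $40<hq\le(\log N)^2$. If
$\beta t\ge\frac12\log n$, the second term in \eqref{eq:loss} is at least
$(hq/8)\log N$. Otherwise $t+2n\le N/2$ and $f\gg n^{-1/2}$ on
$[t,t+2n]$. The inequality $t_0<t+n$ would give
$h\ge\int_{t+n}^{t+2n}f\gg\sqrt n$, which is false. Hence $t_0\ge t+n$,
and \eqref{eq:concavity} shows that the first term is $\gg\sqrt n$.
\end{proof}

Call a family \emph{negligible} if its size is $O(e^{F^*-cn})$ for some
absolute $c>0$. This property is unaffected by a factor $N^{O(1)}$, so we
may fix $q$ and the pivot when proving it.

\begin{lemma}\label{lem:negligible}
The following two families of configurations are negligible.
\begin{enumerate}
\item[(i)] Those with $w\le\delta n^2$ which are not regular.
\item[(ii)] Those with $w<m$ which violate \eqref{eq:saturated} and for
which $q\ge2$ or $h\le2/\delta$.
\end{enumerate}
\end{lemma}

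\begin{proof}
For (i), we first exclude extreme pivots. If $\mu<N/4$, then
$W\le(1/4+\delta)n^2$. These configurations are negligible by
\eqref{eq:crude}, because $F^*\ge2n\log2$ by Lemma~\ref{lem:Phi} and
$\pi/\sqrt6<2\log2$. Suppose $\mu\ge N/4$, and put $t=(N-\mu)/q$. The
factor $e^{\beta v}$ in \eqref{eq:tilt} is at most $e^{2\delta n}$.
It therefore suffices to bound $e^{F_q(\mu)-F^*}$, or the probability of
the configurations in question, by $O(e^{-cn})$ with $c$ independent of
$\delta$.

If $t\le n/8$ and $q\ge2$, use Lemma~\ref{lem:loss}. Suppose $t\le n/8$
and $q=1$. The number of elements of $B$ below its pivot exceeds the
number above it by at most $h$. Under $\PP_{1,\mu}$, this difference has
variance $O(n)$ and mean
\[
 \int_t^{N-t}f+O(1)\ge h+\int_{n/8}^{n/4}f-O(1)\ge h+n/24.
\]
Bernstein's inequality gives the required bound.

We now take $t>n/8$, so that $\mu/q\ge t/3>n/24$. Every possible arm in
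$[1,n/8]$ and every possible leg in $[1,2m]$ corresponds to an element
of $[N]$. Each is present with probability at least
$f(n/8)\ge1/(1+e^{1/4})>1/\sqrt6$. An integer in $[m,2m]$ has at least
$m-1$ possible representations by a positive arm and a positive leg, and
these occur independently. Chernoff's inequality shows that (R1) and
(R2) fail with probability $O(e^{-cn})$. Condition (R3) is automatic if
$N\asymp n$. If $\beta\asymp1/n$, it fails with probability at most
$Ne^{-\beta m^2/100}\ll e^{-cn}$. This proves (i).

For (ii), use Lemma~\ref{lem:Phi} to choose $0<\eta'\le\eta$ such that
$F^*\ge\pi n\sqrt{2(1-\eta/2)/3}$ whenever $h\le\eta'n$. The
configurations in (ii) with $r\le\eta'n$ have $W<(1-\eta)n^2$, and are
negligible by \eqref{eq:crude}. Those with $r>\eta'n$ have $q\ge2$.
They are negligible by (i) if $\mu<N/4$, and by Lemma~\ref{lem:loss} and
\eqref{eq:tilt} otherwise.
\end{proof}

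\begin{proposition}\label{prop:structure}
With $O(N^{-3}e^{F^*})$ exceptions, every $A\subseteq[N]$ with
$\q(A)\le h$ belongs to a regular configuration $(A,q)$ such that
\[
 w\le40\log N,\qquad\gcd(\mu,q)=1,\qquad q=1\ \text{ or }\ hq\le40.
\]
\end{proposition}

\begin{proof}
Let $\mathcal B$ consist of the empty set and all sets occurring in a
configuration of Lemma~\ref{lem:negligible}. The sets obtained by adding
at most $C_2n^{4/5}$ elements to a member of $\mathcal B$ form a
negligible family, since $n^{4/5}\log N=o(n)$. Let $A$ be outside this
family, and take $U$ and $q$ from Proposition~\ref{prop:core}. No set
between $U$ and $A$ belongs to $\mathcal B$.

We restore the deleted elements. The overlap of $(U,q)$ is negative.
Let $B$ be a maximal set with $U\subseteq B\subseteq A$ for which $(B,q)$
is a configuration of overlap less than $m$. It is regular. Suppose that
$x\in A\setminus B$. If $q=1$ and $h>2/\delta$, then
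$\abs{x-\mu}\le N\le\delta n^2/2$. Otherwise \eqref{eq:saturated} holds,
and Lemma~\ref{lem:outlier} applies. In both cases $(B\cup\{x\},q)$ is a
configuration with overlap at most $m+\delta n^2/2\le\delta n^2$. It is
regular because $B\cup\{x\}\notin\mathcal B$. By
Lemma~\ref{lem:overlap}, its overlap is less than $m$, contrary to
maximality. Hence $B=A$. If $q\ge2$, Lemma~\ref{lem:outlier} also gives
$\gcd(\mu,q)=1$.

We next discard the large overlaps. Fix $q,\mu$ and $w$, with $0<w<m$.
By Lemma~\ref{lem:overlap}, $A$ contains none of the $w-1$ disjoint pairs
$\{\mu+qx,\mu-q(w-x)\}$ with $1\le x<w$. These lie in $[N]$ by (R1), and
each occurs with probability at least $1/6$. By \eqref{eq:tilt}, there
are $O((5/6)^we^{F^*})$ such sets. Summing over $q$, $\mu$ and
$w>40\log N$ gives $O(N^{-3}e^{F^*})$.

Finally, Lemma~\ref{lem:loss} and \eqref{eq:tilt} give the same bound
for the remaining configurations with $q\ge2$ and $hq>40$.
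\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We have $s_h(N)\le b_h(N)\le Q_h(N)$. For $h\le N/4$,
Proposition~\ref{prop:structure} and \eqref{eq:tilt} give
$Q_h(N)\ll Ne^{F^*}$, and Lemma~\ref{lem:lower} gives the lower bound.
For $h>N/4$, use Lemmas~\ref{lem:Phi} and~\ref{lem:large-h}. Bounded
values of $N$ are absorbed by the implied constant.
\end{proof}

\section{Asymptotic enumeration}\label{sec:asymptotic}

By Lemma~\ref{lem:lower}, the exceptional family in
Proposition~\ref{prop:structure} has size $O(s_h(N)/N)$. We now count the
other sets, beginning with $q=1$. Let $E(v)$ be the number of sets $A$
with maximum $N$ such that $(A,1)$ has overlap $v$ and
\begin{equation}\label{eq:pivot-range}
 N/4\le\mu\le N-n/40.
\end{equation}
Every regular configuration satisfies \eqref{eq:pivot-range}. For
$v\ge0$, $X_0\subseteq[1,v]$ and $Y_0\subseteq[0,v]$, let $E(v;X_0,Y_0)$
count those of these sets for which $X\cap[1,v]=X_0$ and
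$Y\cap[0,v]=Y_0$. The next lemma shows that the $2^{2v+1}$ patterns
$(X_0,Y_0)$ are almost equally frequent.

\begin{lemma}\label{lem:switching}
One has $E(0)\ll s_h(N)/n$. Uniformly for $0\le v\le40\log N$ and all
$X_0,Y_0$,
\[
 E(v;X_0,Y_0)=2^{-2v-1}\bigl(1+O(N^{-1/20})\bigr)E(0)
              +O\bigl(s_h(N)\exp(-N^{1/20})\bigr).
\]
\end{lemma}

\begin{proof}
We separate the arms and legs close to the pivot from the others.
For $\mu$ satisfying \eqref{eq:pivot-range}, the formula
$A=(\mu+X)\cup(\mu-Y)\cup\{\mu\}$ gives a bijection between the sets with
maximum $N$ and pivot $\mu$ and the pairs $(X,Y)$ with
\[
 N-\mu\in X\subseteq[1,N-\mu],\qquad Y\subseteq[0,\mu-1],\qquad
 \abs Y-\abs X=h.
\]
Put $L=\lfloor n^{1/3}\rfloor$. The \emph{inner part} of $A$ is
$(X\cap[1,L],Y\cap[0,L])$, and its \emph{charge} is its number of legs
minus its number of arms. Let $T(i,u)$ count the triples $(\mu,X',Y')$
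with $\mu$ as in \eqref{eq:pivot-range} and
\begin{gather*}
 N-\mu\in X'\subseteq(L,N-\mu],\qquad Y'\subseteq(L,\mu-1],\\
 \abs{Y'}-\abs{X'}=h-i,\qquad\sum_{x\in X'}x+\sum_{y\in Y'}y=h\mu+u.
\end{gather*}
An inner part of charge $i$ and total sum $s\le2L^2$ occurs in exactly
$T(i,v-s)$ of the sets counted by $E(v)$.

We show that $T(i,u)$ varies slowly with $u$. Let $I=(L,n/50]$. A
\emph{move} replaces $x\in X'$ by $x+1\notin X'$, where $x,x+1\in I$.
It increases $u$ by one, and preserves $\mu$, $i$ and the largest arm.
Let $\phi$ and $\psi$ be the numbers of moves starting and ending at a
triple. They count the occurrences of $10$ and $01$ in the indicator
word of $X'\cap I$. Hence $\abs{\phi-\psi}\le1$, and one move changes
$\phi$ by at most one. Under $\PP_{1,\mu}$, each of at least $n/110$
disjoint pairs of positions in $I$ reads $10$ with probability at least
$1/5$, independently. Apply Chernoff's inequality and \eqref{eq:tilt} to
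the sets $(\mu+X')\cup(\mu-Y')$. For $\abs u\le n$, this shows that the
triples with $\min\{\phi,\psi\}<n/1000$ are negligible.

Let each other triple distribute a unit mass equally among the moves
starting at it. Each endpoint receives mass at most
$\psi/(\psi-2)=1+O(1/n)$. The same argument applies to the reversed
moves, and therefore
\begin{equation}\label{eq:slow}
 T(i,u+1)=\bigl(1+O(1/n)\bigr)T(i,u)+O(e^{F^*-cn})
 \qquad(-n\le u\le n-1).
\end{equation}
There are only $2^{2L+1}=e^{o(n)}$ inner parts. Iterating \eqref{eq:slow}
and summing over them gives $E(0)\ll E(v)+e^{F^*-cn}$ for $-n/2\le v<0$.
The sets with negative overlap are $h$-stratified, so summation over $v$
proves the first assertion.

We turn to the distribution of the pattern. For $0\le v\le40\log N$,
equation \eqref{eq:slow} shows that each inner part of charge $i$
contributes
\[
 \bigl(1+O(n^{-1/3})\bigr)T(i,0)+O(e^{F^*-cn})
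\]
to $E(v)$. The charge differs by at most one from
$\abs{A\cap[\mu-L,\mu)}-\abs{A\cap(\mu,\mu+L]}$, which has mean zero under
$\PP_{1,\mu}$. By Hoeffding's inequality, \eqref{eq:tilt} and
Lemma~\ref{lem:lower}, the charges with $\abs i>L^{2/3}$ contribute
\[
 O\bigl(N^3s_h(N)\exp(-cL^{1/3})\bigr)=O\bigl(s_h(N)\exp(-N^{1/20})\bigr).
\]
Encode an inner part by the indicators of $x\in X$ for $1\le x\le L$ and
of $y\notin Y$ for $0\le y\le L$. Those of charge $i$ become the binary
words of length $2L+1$ with $L+1-i$ ones. For $\abs i\le L^{2/3}$, the
proportion of these words having $2v+1$ prescribed letters is a product
of $2v+1$ factors $1/2+O(L^{-1/3})$. As $L^{1/3}\gg N^{1/18}$, this
proportion is $2^{-2v-1}(1+O(N^{-1/20}))$. Summing over $i$ and comparing
with the corresponding sum for $E(0)$ completes the proof.
\end{proof}

For bounded $h$ and $q$, we can count configurations by partitions. Let
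$p_r(M)$ be the number of partitions of $M$ with no part in
$\{2,\ldots,r\}$. Thus $p_1=p$ and
\[
 \sum_{M\ge0}p_r(M)z^M=\prod_{i=2}^r(1-z^i)\sum_{M\ge0}p(M)z^M.
\]
Hardy and Ramanujan \cite{HR1918} proved that $p(M)=H(M)+O(e^{2\sqrt M})$,
where
\[
 H(x)=\frac1{2\pi\sqrt2}\,\frac d{dx}
 \frac{\exp\bigl(\pi\sqrt{2(x-1/24)/3}\bigr)}{\sqrt{x-1/24}}.
\]
For fixed $k$, we have $H^{(k)}(x)=(\pi/\sqrt{6x})^kH(x)(1+O(x^{-1/2}))$.
Expressing finite differences as integrals of derivatives gives, for
fixed $r$,
\begin{equation}\label{eq:pr}
\begin{aligned}
 p_r(M)&=r!\Bigl(\frac\pi{\sqrt{6M}}\Bigr)^{r-1}p(M)\bigl(1+O(M^{-1/2})\bigr),\\
 p_r(M+1)-p_r(M)&=r!\Bigl(\frac\pi{\sqrt{6M}}\Bigr)^{r}p(M)\bigl(1+O(M^{-1/2})\bigr).
\end{aligned}
\end{equation}
The following lemma extends, up to a small error, the enumerations of
Nicolas \cite{Nicolas1999} for $r=1$ and of Wang and Yang \cite{WY2026}
for $h=1$, $q=2$.

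\begin{lemma}\label{lem:partitions}
Fix $h$ and $q$, and let $r=hq$. For an integer $v$ with
$\abs v\le40\log N$, the number of configurations $(A,q)$ with
$\max A=N$ and overlap at most $v$ is
\[
 p_r\Bigl(hN+\tbinom{r+1}2+v\Bigr)+O\bigl(p(hN)e^{-c\sqrt N}\bigr).
\]
\end{lemma}

\begin{proof}
We use the classical shifted Frobenius correspondence; see
\cite{Wright1965}. Let $X\subseteq\N$ and $Y\subseteq\N\cup\{0\}$ be
finite, with $\abs Y-\abs X=r$. List the set
$X\cup\{-y:y\ge0,\ y\notin Y\}$ in decreasing order as
$\lambda_i-i+1-r$, for $i\ge1$. This gives a bijection between such pairs
and all partitions $\lambda$. If $\lambda$ has $l$ parts and
$X\ne\varnothing$, then
\[
 W=\abs\lambda+\tbinom r2,\qquad\max X=\lambda_1-r,\qquad\max Y=l+r-1.
\]
The case $X=\varnothing$ concerns only $N^{O(1)}$ sets and partitions,
and may be ignored. The condition $\max A=N$ determines
$\mu=N-q(\lambda_1-r)$, and then
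\[
 w=\abs\lambda+r\lambda_1-hN-\tbinom{r+1}2.
\]
By conjugation, $\sum_\lambda z^{\abs\lambda+r\lambda_1}=\prod_{i>r}(1-z^i)^{-1}$.
Hence exactly $p_r(M)$ partitions satisfy $\abs\lambda+r\lambda_1\le M$.

It remains to require that $A$ be positive. This fails precisely when
$q(\lambda_1+l-1)\ge N$. Deleting the first row and column of such a
partition leaves at most $hN-N/q+O(\log N)$ cells. Their number is
therefore $O(p(hN)e^{-c\sqrt N})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Lemma~\ref{lem:partitions}, with $q=1$ and $v=-1$, and \eqref{eq:pr}
show that for fixed $h$,
\begin{equation}\label{eq:sh}
 s_h(N)\sim h!\bigl(\pi/\sqrt{6hN}\bigr)^{h-1}p(hN).
\end{equation}
It therefore suffices to prove the uniform assertion. By
Lemma~\ref{lem:large-h}, we may assume that $N$ is large and $h\le N/4$.

We bound the sets in Proposition~\ref{prop:structure} which have maximum
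$N$ and are not $h$-stratified. Those with $q=1$ have overlap
$0\le v\le40\log N$, and $v\notin X+Y$ by Lemma~\ref{lem:overlap}. The
last condition holds for a proportion at most $(3/4)^{v-1}$ of the
patterns $(X_0,Y_0)$. There are $N^{O(1)}$ patterns, so
Lemma~\ref{lem:switching} bounds the number of these sets by
$O(s_h(N)/n)$.

For $q\ge2$ we have $hq\le40$. By Lemma~\ref{lem:partitions},
\eqref{eq:pr} and \eqref{eq:sh}, each such modulus contributes
\begin{equation}\label{eq:modular}
 O\bigl(N^{-h(q-1)/2}s_h(N)\bigr)=O(s_h(N)/n).
\end{equation}
The exceptional sets contribute $O(s_h(N)/N)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h=1$, so that $s_1(N)=p(N)$. By Proposition~\ref{prop:structure}
and \eqref{eq:modular}, all but $O(p(N)/N)$ admissible sets with maximum
$N$ arise from $q=1$, or from $q=2$ with $N$ odd.

We first decide which sets counted by $E(v)$, for $0\le v\le40\log N$,
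are admissible. A set $A$ fails to be admissible exactly when there are
$\xi_a\in\{0,\pm1\}$ with $\sum_a\xi_aa=0$ and $d=\sum_a\xi_a\ge1$. Since
$\abs{\sum_a\xi_aa-d\mu}\le W=\mu+v<2\mu$, only $d=1$ is possible. Write
$\xi_{\mu+x}=c_x-1$ for $x\in X$, and $\xi_{\mu-y}=1-c'_y$ for
$y\in Y\setminus\{0\}$. Using $\abs Y-\abs X=1$, the two equations become
\[
 \sum_xc_x-\sum_yc'_y=\theta-\xi_\mu,\qquad\sum_xc_xx+\sum_yc'_yy=v,
\]
with $\theta$ as in \eqref{eq:Sigma}. Thus $A$ is admissible if and only
if $v\notin\Sigma(X,Y)$. This condition depends only on the pattern
$(X_0,Y_0)$, and never holds for $v=0$.

By Lemmas~\ref{lem:negligible} and~\ref{lem:partitions} and
\eqref{eq:pr},
\[
 E(0)=p(N+1)-p(N)+O\bigl(p(N)e^{-c\sqrt N}\bigr)
     =\frac{\pi p(N)}{\sqrt{6N}}\bigl(1+O(N^{-1/2})\bigr).
\]
Lemma~\ref{lem:switching} and the geometric convergence of the series for
$\kappa$ now show that the number of these admissible sets is
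\[
 \frac{\pi\kappa\,p(N)}{\sqrt{6N}}\bigl(1+O(N^{-1/20})\bigr).
\]

We next count the odd sets, assuming that $N$ is odd. Every
$2$-stratified set of odd integers is admissible, since equal sums have
cardinalities of the same parity. By Lemma~\ref{lem:partitions} with
$q=2$ and $v=-1$, and by \eqref{eq:pr}, the number of such sets with
maximum $N$ is
\[
 \frac{2\pi p(N)}{\sqrt{6N}}\bigl(1+O(N^{-1/2})\bigr).
\]
The same two results show that only $O(p(N)\log N/N)$ configurations
with $q=2$ have overlap in $[0,40\log N]$. If $A$ consists of odd
integers, then all arms and legs of $(A,1)$ are even, and (R2) fails.
By Lemma~\ref{lem:negligible}, the odd sets already counted with $q=1$,
including the stratified ones, are negligible. Adding the two
contributions to $p(N)$ proves the formula for $b(N)$.

Finally, we sum over the maximum. By \eqref{eq:pr} and telescoping,
$\sum_{M\le N}\pi p(M)/\sqrt{6M}\sim p(N)$. Consecutive terms have ratio
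tending to one, so the odd values of $M$ supply half of this sum. This
gives the first formula for $a(N)$. The second follows from
$p(N)\sim\exp(\pi\sqrt{2N/3})/(4\sqrt3N)$ and
$\sum_{M\le N}p(M)\sim\sqrt{6N}\,p(N)/\pi$; for the latter, see
\cite[Corollary~4.7]{WY2026}.
\end{proof}

\section{Infinite sets}\label{sec:infinite}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By \cite[Proposition~5.1]{WY2026}, a set with $\q(A)<\infty$ becomes
admissible after the deletion of finitely many elements. We may
therefore assume that $A=\{a_1<a_2<\cdots\}$ is admissible. Take
$C=4C_1$, with $C_1$ from Lemma~\ref{lem:progression}, and suppose that
the conclusion fails. Then $a_k\le(k/C)^3$ for all large $k$.

We first find a progression at each scale. For $i\ge i_0$, where $i_0$
is large, let
\[
 A_i=\{a_k:k\le2^{i+2}\},\qquad R_i=\{a_{2k}:2^i<k\le2^{i+1}\}.
\]
Then $\abs{R_i}=2^i$ and $\max A_i\le(2^i/C_1)^3$. By
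Lemma~\ref{lem:progression}, a layer of $R_i$ contains a progression
$P_i$ with at least $c_14^i$ terms. The set
$B_i=R_{i_0}\cup\cdots\cup R_i$ comprises at most half of $A_i$, so its
layers have $O(8^i)$ elements by Lemma~\ref{lem:small-layers}.

We merge these progressions without increasing the step. We claim that
a layer of $B_i$ contains a progression $P_i^*$ with at least $c_14^i$
terms, whose step divides the step $g$ of $P_{i_0}$. Take
$P_{i_0}^*=P_{i_0}$. For $i>i_0$, the sumset $P_{i-1}^*+P_i$ lies in one
layer of $B_i$. Translate the two progressions and divide by the greatest
common divisor of their steps. They become
\[
 u\{0,\ldots,K-1\},\qquad v\{0,\ldots,L-1\},
\]
where $\gcd(u,v)=1$, $K\ge c_14^{i-1}$ and $L\ge c_14^i$. Considering
residues modulo $u$ and modulo $v$, we see that their sum has at least
$K\min\{L,u\}$ elements and at least $L\min\{K,v\}$ elements. Hence
$u,v\ll2^i$, and in particular $u<L$ and $v\le K$. Each residue modulo
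$v$ is represented by some $ux$ with $0\le x<v$. The sum therefore
contains every integer from $u(v-1)$ to $v(L-1)$. There are
$L+(v-1)(L-1-u)\ge L$ such integers, which proves the claim.

We obtain a contradiction from a fixed finite subset of $A$. Choose $g$
elements of odd index in one residue class modulo $g$. Their sum $s$ is
a positive multiple of $g$, and none of them lies in any $B_i$. For large
$i$, the progression $P_i^*$ has more than $s$ terms, and so meets
$P_i^*+s$. This gives two equal subset sums of $A$ whose cardinalities
differ by $g$.
\end{proof}

\begin{corollary}
If $A=\{a_1<a_2<\cdots\}\subseteq\N$ is infinite and $\q(A)<\infty$, then
\[
 \limsup_{k\to\infty}\frac{a_{k+1}-a_k}{k^2}>0.
\]
\end{corollary}

\begin{proof}
Otherwise summation would give $a_k=o(k^3)$, and hence
$A(x)/x^{1/3}\to\infty$.
\end{proof}

\end{document}
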